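# Select and Permute, one instant at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khuller, Li, Sturmfels, Sun and Venkat proved that their online framework for total weighted completion time costs at most $(2\alpha\beta+\gamma)\,\mathrm{OPT}+\alpha W$, where $W$ is the total job weight. We give a short proof from a single invariant: at every instant, the weight of the jobs whose batch has not begun is at most $\beta$ times the unfinished weight of an optimal schedule slowed down by a factor $2\alpha$. The proof needs no auxiliary lemmas and no summation over geometric intervals. It also removes the term $\alpha W$, for the same algorithm under the same hypotheses.

## 1. Previous results and what is new

Hall, Schulz, Shmoys and Wein [6] introduced the method of scheduling jobs online in batches of doubling length to minimize total weighted completion time. Chakrabarti et al. [2] improved it by randomizing the batch boundaries. Garg, Kumar and Pandit [4] chose each batch by approximately minimizing the weight left unscheduled.

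Khuller et al. [7] combined an $(\alpha,\beta)$-approximation for this selection problem with a $\gamma$-approximation for ordering each batch. Their main theorem [7, Theorem 1] states that

$$\mathrm{ALG}\le(2\alpha\beta+\gamma)\,\mathrm{OPT}+\alpha W .$$

Their randomized variant [7, Theorem 2] replaces the factor $2$ by $1/\ln 2$ and has the same additive term.

Theirs is the simplest proof of the general theorem that I know of. Bienkowski, Kraska and Liu [1] later obtained the ratios $3$ and $1+1/\ln2$ without an additive term, by means of a factor-revealing linear program. Maharjan and Sharma [8] analyze a refinement of that algorithm for the traveling repairperson problem by direct accounting. Both works concern different algorithms, built on an exact optimization oracle.

**What is new.** Section 3 gives a simpler proof of the main theorem of [7], in the stronger form

$$\mathrm{ALG}\le(2\alpha\beta+\gamma)\,\mathrm{OPT}.$$

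The proof in [7] uses three lemmas, a time horizon, and two auxiliary optimal schedules for each batch. It writes the cost as a sum over intervals, splits off the first interval, shifts the index, and compares the result with a rounded form of the optimal cost. The first interval produces the term $\alpha W$.

Here we compare the algorithm with one fixed schedule at one arbitrary instant. Integrating this comparison gives the term $2\alpha\beta\,\mathrm{OPT}$ immediately, and the same schedule gives the term $\gamma\,\mathrm{OPT}$. The auxiliary optima, the horizon, the interval sums and the boundary term all disappear.

Section 4, which the main proof does not need, removes the additive term from the randomized bound. It also determines the exact worst-case ratio of the deterministic framework.

**Credit.** Two ideas are retained from [4, 6, 7]: splitting a completion time at the start of its batch, and using the optimal schedule as a candidate solution for the subroutines. In particular, inequality (2) below corresponds to Lemma 1 of [7], and we prove it directly. Viewing cost as the area under the unfinished-weight curve is standard in scheduling (see, e.g., [5]). Comparing two such curves after rescaling is familiar from the analysis of min-sum set cover by Feige, Lovász and Tetali [3]. No proof below relies on an external result.

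## 2. The setting and the algorithm

The setting is that of [7]. There is a finite set of jobs. Job $j$ has weight $w_j\ge0$ and becomes known at its release time $r_j\ge0$. The cost of a schedule with completion times $C_j$ is $\sum_j w_jC_j$. We write $w(X)$ for the total weight of a set $X$ of jobs, and $W$ for the weight of all jobs.

The machine environment is arbitrary, subject to the usual properties, which [7] uses implicitly:

- Deleting jobs from a schedule, or ignoring release times, leaves a valid schedule and delays no job.
- Schedules for disjoint sets of released jobs can be shifted in time and run one after another.

As in [7], processing times are at least $1$. Thus $C_j\ge r_j+1$ in every schedule that respects release times.

Let $\alpha,\beta,\gamma\ge1$. We are given two offline subroutines, both of which ignore release times.

- **Select**$(R,t)$ returns a set $S\subseteq R$ that can be completed within time $\alpha t$. It guarantees $w(R\setminus S)\le\beta\,w(R\setminus F)$ for every $F\subseteq R$ that can be completed within time $t$. This is an $(\alpha,\beta)$-approximation for the *minimum unscheduled weight problem*.
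- **Permute**$(S)$ returns a schedule of $S$ whose cost is at most $\gamma$ times that of any schedule of $S$.

We keep the standing assumption of [7, Section 2.3] that Permute does not increase the makespan of the selected set. So its schedule also has length at most $\alpha t$.

> **Algorithm $\mathcal A$ [7].** At each decision time $t=1,2,4,\dots$, let $R$ be the set of jobs released before $t$ and not yet selected. Select the *batch* $S=\mathrm{Select}(R,t)$, and run $\mathrm{Permute}(S)$ beginning at time $\alpha t$.

The batch begins no earlier than $t$ and ends by $2\alpha t$, when the next batch begins. Hence $\mathcal A$ is a valid online algorithm. Let $\mathrm{ALG}$ be its cost, and let $\mathrm{OPT}$ be the optimal offline cost with release times.

## 3. The proof

**Theorem 1.** On every instance, $\mathrm{ALG}\le(2\alpha\beta+\gamma)\,\mathrm{OPT}$.

*Proof.* Let $C_j$ and $C_j^*$ be the completion times of job $j$ under $\mathcal A$ and in a fixed optimal schedule. Let $b_j$ be the time at which the batch of $j$ begins. (Put $b_j=\infty$ if $j$ is never selected, with $0\cdot\infty=0$.) We claim that at every time $x>0$,

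$$w\{j: b_j>x\}\;\le\;\beta\,w\{j: 2\alpha C_j^*>x\}.\tag{1}$$

If $x<\alpha$, the right side is $\beta W$, because every $C_j^*\ge 1$. Otherwise take the decision time $t$ with $\alpha t\le x<2\alpha t$, together with its sets $R$ and $S$, and let $L=\{j:C_j^*>t\}$.

A job with $b_j>x$ was either rejected at time $t$, and lies in $R\setminus S$, or was not released before $t$, and lies in $L\setminus R$. The optimal schedule completes $R\setminus L$ within time $t$, so Select guarantees $w(R\setminus S)\le\beta\,w(L\cap R)$. Therefore

$$w\{j:b_j>x\}\;\le\;\beta\,w(L\cap R)+w(L\setminus R)\;\le\;\beta\,w(L).\tag{2}$$

Every $j\in L$ has $2\alpha C_j^*>2\alpha t>x$, so (1) follows.

For any numbers $a_j\in[0,\infty]$ we have $\int_0^\infty w\{j:a_j>x\}\,dx=\sum_jw_ja_j$. Integrating (1) thus gives

$$\sum_j w_jb_j\;\le\;2\alpha\beta\,\mathrm{OPT}.\tag{3}$$

In particular, every job of positive weight is selected.

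The optimal schedule, restricted to a batch $S$, is a candidate for Permute. So $\sum_{j\in S}w_j(C_j-b_j)\le\gamma\sum_{j\in S}w_jC_j^*$. Since the batches are disjoint,

$$\mathrm{ALG}\;\le\;\sum_jw_jb_j+\gamma\,\mathrm{OPT}.\tag{4}$$

Together, (3) and (4) prove the theorem. ∎

**Remarks.**

1. The proof is unchanged if $R$ also contains the jobs released exactly at $t$, or if the algorithm runs an extra batch in the initial interval $[0,\alpha)$.
2. Suppose processing times are only assumed to be positive. Then (1) still holds for $x\ge\alpha$, and its left side is at most $W$ for $x<\alpha$. Integration gives the bound of [7], with its term $\alpha W$. So one needs either the normalization of processing times or the additive term, but not both.

## 4. Two complements

### The randomized framework

Following [2], the randomized algorithm of [7] draws $X$ uniformly from $(0,1]$ and uses the decision times $t=2^{k-X}$ for $k=1,2,\dots$. It is otherwise the same as $\mathcal A$.

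**Theorem 2.** On every fixed instance, the randomized algorithm satisfies

$$\mathbb E[\mathrm{ALG}]\le\Big(\frac{\alpha\beta}{\ln2}+\gamma\Big)\mathrm{OPT}.$$

*Proof.* Fix $x>0$. Let $t$ be the largest number of the form $2^{k-X}$, $k\in\mathbb Z$, with $\alpha t\le x$. Inequality (2) holds with $L=\{j:C_j^*>t\}$. Indeed, if $t\ge1$, then $t$ is a decision time and the same argument applies. If $t<1$, then $L$ contains every job.

We have $x=2^U\alpha t$, where $U$ is the fractional part of $X+\log_2(x/\alpha)$. Since $U$ is uniform on $[0,1)$, taking expectations in (2) gives

$$\mathbb E\,w\{j:b_j>x\}\;\le\;\beta\int_0^1 w\{j:2^u\alpha C_j^*>x\}\,du .$$

Now integrate over $x$. All integrands are nonnegative, so we may exchange the order of integration and obtain

$$\mathbb E\sum_jw_jb_j\;\le\;\alpha\beta\,\mathrm{OPT}\int_0^12^u\,du\;=\;\frac{\alpha\beta}{\ln2}\,\mathrm{OPT}.$$

Inequality (4) holds for every value of $X$, which finishes the proof. ∎

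### The analysis is tight

**Proposition 3.** Fix $\alpha,\beta,\gamma\ge1$. The supremum of $\mathrm{ALG}/\mathrm{OPT}$ for $\mathcal A$, over all environments, instances and subroutines allowed in Section 2, equals $2\alpha\beta+\min\{\gamma,2\alpha\beta\}$.

*Proof.* Every selected job has $C_j\le2b_j$, so (3) gives $\mathrm{ALG}\le4\alpha\beta\,\mathrm{OPT}$. With Theorem 1, this proves the upper bound.

For the lower bound, let $T\ge1$ be a power of two. Take two identical machines and two jobs released at time $0$. The long job has length $T+1$ and weight $1$. The short job has length $1$ and weight $\beta-1$. Then $\mathrm{OPT}=T+\beta$.

At a decision time $t\le T$, the long job cannot be completed within time $t$. Every feasible set therefore leaves out weight at least $1$, so Select may reject both jobs, whose total weight is $\beta$. At time $2T$, let it select both. Then $\sum_jw_jb_j=2\alpha\beta T$.

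By inserting idle time, a schedule of the two jobs of length at most $2\alpha T$ can be given any cost between $T+\beta$ and $2\alpha\beta T$. So Permute may return one of cost $\min\{\gamma(T+\beta),\,2\alpha\beta T\}$. Then

$$\frac{\mathrm{ALG}}{\mathrm{OPT}}=\frac{2\alpha\beta T+\min\{\gamma(T+\beta),\,2\alpha\beta T\}}{T+\beta},$$

which tends to $2\alpha\beta+\min\{\gamma,2\alpha\beta\}$ as $T\to\infty$. ∎

Thus, when $\gamma\le2\alpha\beta$, Theorem 1 is the best bound for $\mathcal A$ that follows from the guarantees of its two subroutines. Particular subroutines may do better.

## References

1. M. Bienkowski, A. Kraska, H.-H. Liu. Traveling repairperson, unrelated machines, and other stories about average completion times. ICALP 2021. arXiv:2102.06904.
2. S. Chakrabarti, C. A. Phillips, A. S. Schulz, D. B. Shmoys, C. Stein, J. Wein. Improved scheduling algorithms for minsum criteria. ICALP 1996.
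3. U. Feige, L. Lovász, P. Tetali. Approximating min sum set cover. *Algorithmica* 40 (2004), 219–234.
4. N. Garg, A. Kumar, V. Pandit. Order scheduling models: hardness and algorithms. FSTTCS 2007.
5. V. Gupta, B. Moseley, M. Uetz, Q. Xie. Greed works: online algorithms for unrelated machine stochastic scheduling. arXiv:1703.01634.
6. L. A. Hall, A. S. Schulz, D. B. Shmoys, J. Wein. Scheduling to minimize average completion time: off-line and on-line approximation algorithms. *Mathematics of Operations Research* 22 (1997), 513–544.
7. S. Khuller, J. Li, P. Sturmfels, K. Sun, P. Venkat. Select and permute: an improved online framework for scheduling to minimize weighted completion time. LATIN 2018. arXiv:1704.06677. Numbering follows the arXiv version.
8. B. Maharjan, G. Sharma. Beyond 4: improved competitive traveling repairperson. arXiv:2611.21943, 2026.
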